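\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Cunif}{C_{\text{unif}}}
\newcommand{\Cobl}{C_{\text{obl}}}
\newcommand{\RSW}{R_{\text{SW}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\title{The Rate of Uniformly-Random Codes under Worst-Case Deletion Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniformly-random codes when up to a fraction $d$ of the bits are deleted according to an arbitrary pattern, which may depend on the code but not on the message. We prove that a positive rate is achievable for every $d<1$. This was conjectured by Isik, Pernice and Weissman, and proved by Jeong and Pernice, for independent deletions. We also determine how the maximum rate vanishes: as $d\to1$ it is
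\[
\exp\left(-\frac{9/4+o(1)}{(1-d)\ln\frac{1}{1-d}}\right),
\]
whereas for independent deletions it is polynomial in $1-d$. The same formula gives the least information rate of a uniform input over all stationary ergodic deletion processes, and the largest saving in universal compression with side information obtained by deletions.
\end{abstract}

\section{Introduction}
A \emph{deletion channel} removes some bits from its input and delivers the rest in order, without saying which bits are gone. In the standard model each bit is removed independently with probability $d$. Its capacity is still unknown, and Isik, Pernice and Weissman \cite{IPW} proposed studying a more concrete quantity, the maximum rate $\Cunif(d)$ of uniformly-random codes. They asked for the deletion probability at which this rate reaches zero, and conjectured that it stays positive for all $d<1$. Jeong and Pernice \cite{JP} recently proved the conjecture.

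That proof uses the independence of the deletions, which keeps the alignment between input and output close to a straight line. A uniformly-random code, however, is built without reference to the channel, and one would like it to work whatever the statistics of the errors may be. For erasures and substitutions it does, at no cost: among all error processes with a given error frequency, the independent one is the worst. For deletions this is much less clear. Deletions may come in bursts, and their frequency may drift on every scale at once, so that the alignment is nowhere close to a line that the decoder can anticipate.

In this paper we settle the zero-rate question for all deletion processes simultaneously. No deletion process of density less than one reduces the rate of uniformly-random codes to zero. But independent deletions are very far from the worst case, and we find the exact leading behavior of the logarithm of the worst-case rate as $d\to1$.

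\subsection{Slepian-Wolf Compression with Arbitrary Deletions}
The problem has a source-coding counterpart, which was a main motivation in \cite{IPW}; see also \cite{MRT}. One party holds a uniform string $X$ of length $n$, and a second party holds a subsequence of it. The first sends a message from which the second must recover $X$. Let $\RSW(d)$ be the least rate of a scheme, with shared randomness, whose error probability tends to zero uniformly over all fixed patterns of at most $dn$ deletions. Rate $1$ is trivially enough. The \emph{saving} $1-\RSW(d)$ measures what the side information is worth when nothing is known about how it was damaged.

\subsection{Our Results}
Draw $\lceil 2^{Rn}\rceil$ independent uniform codewords of length $n$. Call $R$ \emph{achievable} if, with probability tending to one, the code has a decoder with the following property: for every pattern of at most $dn$ deletions, only an $o(1)$ fraction of the messages are decoded incorrectly. The decoder is not told the pattern. Such deletions are called \emph{oblivious} \cite{GL}. Let $\Cobl(d)$ be the supremum of the achievable rates.

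\begin{thm}\label{thm:main}
We have $\Cobl(d)>0$ for every $d<1$. As $d\to1$,
\begin{equation}\label{eq:main}
\Cobl(d)=\exp\left(-\frac{9/4+o(1)}{(1-d)\ln\frac{1}{1-d}}\right).
\end{equation}
\end{thm}

The upper bound holds even if the pattern is drawn from a distribution known to the decoder. For a deletion process $D$ independent of the uniform input $X^n$, let $I(D)=\liminf_n \frac1n I(X^n;D(X^n))$, where $D(X^n)$ is the output.

\begin{thm}\label{thm:info}
Let $I_*(d)$ be the infimum of $I(D)$ over all stationary ergodic deletion processes of density at most $d$. Then $I_*(d)$ and $1-\RSW(d)$ are positive for every $d<1$, and both satisfy the estimate (\ref{eq:main}).
\end{thm}

In particular $\Cunif(d)\ge I_*(d)>0$, which recovers the conjecture of \cite{IPW}. We do not compute $\Cunif$ or the capacity, and we make no attempt at useful numerical bounds for a fixed $d$.

Here is the origin of the formula. Put $L=1/(1-d)$, and let the \emph{slope} of a stretch of the output be the number of input bits it spans per output bit. The average slope is at most $L$, and slopes are nonnegative. Hence, over $S$ logarithmic scales, there is a stretch in which zooming in by $k$ scales lowers the slope by at most $\lambda k$, where $\lambda\approx L/S$. In units of $\lambda k$, the change of slope has mean zero and is at least $-1$. Every density $f$ with these two properties satisfies $\int f^2\ge 4/9$, with equality for
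\begin{equation}\label{eq:f}
f(\xi)=\tfrac29(2-\xi),\qquad -1\le \xi\le 2 .
\end{equation}
Two independent alignments should therefore meet about $\sum_{k\le S} 4/(9\lambda k)\approx 4\ln L/(9\lambda)$ times. We show that the output reveals the input once this number exceeds $1$, and that the deletions can hide the input if it is less than $1$. The critical block length is thus $e^S$ with $S\approx 9L/(4\ln L)$, and the rate is about $e^{-S}$.

\subsection{More Prior Work}
\paragraph{Independent Deletions.} The bound $\Cunif(d)\ge 1-h(d)$ for $d<1/2$, with $h$ the binary entropy, is classical; see \cite{DG}. Upper bounds appear in \cite{DSV,IPW,JP}. Jeong and Pernice gave a lower bound polynomial in $1-d$, and the order $(1-d)^3$ is identified in \cite{Cubic}.

\paragraph{Oblivious Deletions.} Guruswami and Li \cite{GL} constructed special codes of positive rate against any fraction $d<1$ of oblivious deletions. We know of no earlier positive rate for uniformly-random codes in this model when $d\ge1/2$.

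\paragraph{Hidden Paths.} Our methods owe much to work on a path hidden in a planar field of independent variables, a problem posed by Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ}. Hiding the path by changing its slope at all scales goes back to the unpredictable paths of \cite{BPP,HM}, and the limits of this were studied by Hoffman \cite{Hof}. Chatterjee and Zeitouni \cite{CZ} detect paths with iterated quadratic statistics, and related multilinear forms are used for directed polymers in \cite{Lac,BL}. We need both ideas with sharp constants. Moreover, our field consists of the products $X_iY_j$, which are not independent.

\subsection{Organization}
Section~\ref{sec:prelim} reduces the theorems to a testing problem and a second moment estimate. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:open} lists open problems. Three elementary lemmas are proved in the appendix.

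\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Bits take the values $\pm1$. Rates and mutual information are in bits, and $L=1/(1-d)$ throughout. A \emph{path} is a strictly increasing map $\sigma:[n']\to[n]$; it selects the subsequence $X_\sigma=(X_{\sigma_1},\dots,X_{\sigma_{n'}})$. Under $\pr_0$, the strings $X$ and $Y$ are independent and uniform. Under $\pr_\sigma$, $X$ is uniform and $Y=X_\sigma$, so $Y$ is again uniform. The \emph{overlap} $\langle\sigma,\sigma'\rangle$ is the number of $j$ with $\sigma_j=\sigma'_j$.

A \emph{chain} is a set $A=\{(i_1,j_1),\dots,(i_q,j_q)\}$ with $i_1<\dots<i_q$ and $j_1<\dots<j_q$. We write $\chi_A=\prod_{(i,j)\in A}X_iY_j$, and say that $A$ \emph{lies on} $\sigma$ if $i=\sigma_j$ for all $(i,j)\in A$.

\subsection{Initial Observations}
A chain is determined by its set of input indices and its set of output indices. This gives the following.

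\begin{obs}\label{obs}
The $\chi_A$ are orthonormal under $\pr_0$. Also $\E_\sigma\chi_A$ is $1$ if $A$ lies on $\sigma$, and $0$ otherwise.
\end{obs}

The next bound is essentially the annealed bound of \cite{IPW,JP}.

\begin{lem}\label{lem:overlap}
If $\sigma,\sigma'$ are i.i.d.\ random paths, independent of $X$, then $I(X;X_\sigma)\le\log_2\E\,2^{\langle\sigma,\sigma'\rangle}$.
\end{lem}
\begin{proof}
The density of $\pr_\sigma$ with respect to $\pr_0$ is $\prod_j(1+X_{\sigma_j}Y_j)$, the sum of $\chi_A$ over the chains lying on $\sigma$. By Observation~\ref{obs}, its average $W$ over $\sigma$ has $\E_0W^2=\E\,2^{\langle\sigma,\sigma'\rangle}$. Finally $I(X;X_\sigma)=\E_0[W\log_2W]\le\log_2\E_0W^2$ by Jensen's inequality.
\end{proof}

The passage between tests and codes follows standard arguments for arbitrarily varying channels \cite{CN}. The proof is in the appendix.

\begin{lem}\label{lem:codes}
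(a) Let $n'=\lceil n/L\rceil$. Suppose that for all large $n$ there is a set $\mathcal A\subseteq\{\pm1\}^n\times\{\pm1\}^{n'}$ with $\pr_0(\mathcal A)\le2^{-3Rn}$, and that $\min_\sigma\pr_\sigma(\mathcal A)\to1$. Then $\Cobl(d)\ge R$ and $1-\RSW(d)\ge R$.

(b) If $D$ deletes at most $dn$ of the first $n$ bits with probability tending to one, then $\Cobl(d)\le I(D)$ and $1-\RSW(d)\le I(D)$.
\end{lem}

\section{Lower Bounds}\label{sec:lower}
Fix a small $\eps>0$. In this section asymptotic notation refers to $L\to\infty$, and
\[
\lambda=\tfrac49(1-\eps)\ln L,\qquad B=\lceil e^{(1+2\eps)L/\lambda}\rceil .
\]
Our goal is one test that recognizes every path in a block of $B$ output bits.

\begin{prop}\label{prop:test}
For large $L$ and $B\le\ell\le(1+\eps)LB$, there is a set $\mathcal E_\ell\subseteq\{\pm1\}^\ell\times\{\pm1\}^B$ such that $\pr_0(\mathcal E_\ell)\le e^{-L^2}$ and $\pr_\sigma(\mathcal E_\ell)\ge1/2$ for every path $\sigma:[B]\to[\ell]$.
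\end{prop}

\subsection{Every Path Has a Flat Stretch}
The \emph{slope} of $\sigma$ on the interval $[j,j+t)$ is $(\sigma_{j+t}-\sigma_j)/t$.

\begin{lem}\label{lem:flat}
Every path $\sigma:[B]\to[\ell]$ has an interval $[j_0,j_0+m)$, with $\ln m\ge\eps L/(2\lambda)$ and slope $v\le2L$, such that
\begin{equation}\label{eq:flat}
\frac{\sigma_{j+t}-\sigma_j}{t}\ge v-\lambda\ln\frac mt\qquad\text{for } j_0\le j<j+t\le j_0+m .
\end{equation}
\end{lem}
\begin{proof}
Choose the interval that minimizes $\text{slope}-\lambda\ln(\text{length})$. This gives (\ref{eq:flat}). Comparison with $[1,B)$ gives $v+\lambda\ln\frac{B-1}{m}\le(1+\eps)L+1$. Both terms on the left are nonnegative, and the two bounds follow.
\end{proof}

There are only $e^{O(L)}$ possibilities for $(j_0,m,\sigma_{j_0},\sigma_{j_0+m})$, and the test will try them all. For now we regard them as known.

\subsection{The Statistic}
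Let $J=\lceil(\ln L)^{1/4}\rceil$, $q=2^J$ and $\Gamma=e^{\sqrt{\ln L}}$. Let $a_0>\dots>a_J$ be the geometric progression from $a_0=L/\ln^2L$ to $a_J=\Gamma$. Note that $a_0=o(\ln m)$. Let $w_r$ be the largest power of two not exceeding $me^{-a_r}$. We call a quantity \emph{negligible} if it is $e^{-\Omega(\Gamma)}$. Multiplication by $L^{O(q)}$ preserves negligibility.

Write $k(t)=\ln(m/t)$, and for $1\le r\le J$ put
\[
\mathcal T_r=\{t\in\mathbb N:\Gamma a_r\le k(t)\le a_{r-1}/2\},\qquad
H_r=\sum_{t\in\mathcal T_r}\frac1{t\,k(t)}=(1+o(1))\frac{\ln L}{J}.
\]
For $t\in\mathcal T_r$, both $w_{r-1}/t$ and $t/w_r$ are negligible. Let $\psi(\xi)=1-\xi/2$ on $[-1,2]$ and $\psi=0$ elsewhere. For integers $t\in\mathcal T_r$ and $s\ge t$, define
\[
\xi(s,t)=\frac{s/t-v}{\lambda k(t)},\qquad K_r(s,t)=\frac{\psi(\xi(s,t))}{H_r\,t\,k(t)},
\]
and let $K_r=0$ otherwise. Then $K_r(s,t)\le1/t$, and $K_r(s,t)>0$ implies $s\le3Lt$. Since $\int\psi^2=9/4$,
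\begin{equation}\label{eq:K}
\sum_{s,t}K_r(s,t)^2\le(1+o(1))\frac{9\lambda}{4H_r}\le\frac1\gamma,\qquad\text{where }\gamma=\frac{1+\eps}{J}.
\end{equation}

Set $g_0=1$, $g_r=g_{r-1}+\gamma g_{r-1}^2$ and $\alpha_r=1-g_{r-1}/g_r$. We define translation-invariant weights $c_r$ on chains. The weight $c_0$ is $1$ on one-point chains and $0$ on all others. For $A,A'$ in the support of $c_{r-1}$, let
\[
c_r(A)=(1-\alpha_r)c_{r-1}(A),\qquad
c_r(A\cup A')=\alpha_r\,c_{r-1}(A)\,c_{r-1}(A')\,K_r(s,t).
\]
The second rule applies when the displacement $(s,t)$ from the first point of $A$ to the first point of $A'$ has $K_r(s,t)>0$. All other chains get weight $0$. By induction, a chain in the support of $c_r$ has at most $2^r$ points, and spans at most $6L\max\mathcal T_r\le w_r$ in each coordinate. Since $s\ge t$ and $t$ is much larger than $w_{r-1}$, the set $A\cup A'$ is a chain, and no chain is assigned a weight twice.

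\begin{lem}\label{lem:norm}
The sum of $c_J(A)^2$ over the chains with a given first point is at most $1/g_J$, and $g_J=L^{\omega(1)}$.
\end{lem}
\begin{proof}
The first claim follows by induction from (\ref{eq:K}), because $(1-\alpha_r)^2/g_{r-1}+\alpha_r^2/(\gamma g_{r-1}^2)=1/g_r$. For the second, $y_r=\gamma g_r$ satisfies $y_{r+1}=y_r+y_r^2$, or $1/y_{r+1}=1/y_r-1/(1+y_r)$. So $y_r$ passes $\eps/2$ within $J(1+\eps/2)/(1+\eps)+1$ steps, and passes $2$ after $O(1)$ more. Each of the remaining $\Omega(J)$ steps at least squares it. Hence $\ln g_J\ge2^{\Omega(J)}=\omega(\ln L)$.
\end{proof}

For an interval $P$ of input indices and an interval $Q$ of output indices, our statistic is
\[
T_{P,Q}=\sum_{A\subseteq P\times Q}c_J(A)\chi_A .
\]

\subsection{The Mean}
Let $w$ be the largest power of two not exceeding $m/(100L^2)$. Cut $[j_0,j_0+m)$ into \emph{columns} of width $w$, discarding the remainder. Their average slope is at most $vm/(m-w)\le v+1$. Cut the columns into \emph{$r$-cells} of width $w_r$; these partitions are nested.

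\begin{lem}\label{lem:mean}
For all but an $o(1)$ fraction of the columns $Q$, we have $\E_\sigma T_{P,Q}\ge w/2$ whenever $P\supseteq\sigma(Q)$.
\end{lem}
\begin{proof}
For an $r$-cell $U$, take the total $c_r$-weight of the chains that lie on $\sigma$ and have output indices in $U$, and divide it by $w_r$. Let $f_U$ be the minimum of this number and $1$. Let $\eta_r$ be the average of $1-f_U$ over all $r$-cells, so that $\eta_0=0$. By Observation~\ref{obs} and Markov's inequality, it suffices to show that $\eta_J=o(1)$.

Fix an $r$-cell $U$ of slope $v_U$, and number its $(r-1)$-cells $1,2,\dots$. Consider the chains $A\cup A'$ on $\sigma$ with $A$ in cell $a$ and $A'$ in cell $a+z$. We use those $z$ for which all the resulting output displacements belong to $\mathcal T_r$, and write $t_z=zw_{r-1}$. Let $S_{a,z}$ be the increment of $\sigma$ across the cells $a,\dots,a+z$, and let $\xi_{a,z}=\xi(S_{a,z},t_z)$.

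The displacement $(s,t)$ from $A$ to $A'$ satisfies $t\le s\le S_{a,z}$ and $|t-t_z|\le w_{r-1}$. By (\ref{eq:flat}), both $\xi(s,t)$ and $\xi_{a,z}$ are at least $-1$. As $1/z$ is negligible, we get
\[
K_r(s,t)\ge\frac{(1-\xi_{a,z}/2)_+-\text{negligible}}{H_r\,t_z\,k(t_z)} .
\]
Also $(1-\xi_{a,z}/2)_+\le3/2$, so
\[
f_af_{a+z}(1-\xi_{a,z}/2)_+\ge1-\tfrac12\xi_{a,z}-\tfrac32(1-f_a)-\tfrac32(1-f_{a+z}).
\]
The right side is linear, and we average it over $a$. Each cell is counted in at most $z+1$ of the increments $S_{a,z}$, and $z$ is negligible compared with the number of cells. Thus the average of $S_{a,z}/t_z$ is at most $v_U$ times a factor negligibly close to $1$. Next we sum over $z$, using $k(t_z)\ge\Gamma a_r$ and the fact that $\sum_zw_{r-1}/(H_rt_zk(t_z))$ is negligibly close to $1$. Combining the two rules that define $c_r$, we obtain
\[
1-f_U\le4\avg_a(1-f_a)+\frac{2(v_U-v)_++2}{\lambda\Gamma a_r}+\text{negligible}.
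\]
The average of $v_U-v$ over $U$ is at most $1$, and $v_U-v\ge-\lambda(a_r+1)$ by (\ref{eq:flat}). So the average of $(v_U-v)_+$ is $O(\lambda a_r)$. Therefore $\eta_r\le4\eta_{r-1}+O(1/\Gamma)$, and $\eta_J=O(4^J/\Gamma)=o(1)$.
\end{proof}

\subsection{The Variance}
\begin{lem}\label{lem:var}
Let $Q$ be a column and $|P|\le12Lw$. Then $T_{P,Q}$ has mean zero and variance at most $w^2L^{-\omega(1)}$ under $\pr_0$. If $P\supseteq\sigma(Q)$, the same variance bound holds under $\pr_\sigma$.
\end{lem}
\begin{proof}
Under $\pr_0$ the variance is $\sum_Ac_J(A)^2\le12Lw^2/g_J$, and Lemma~\ref{lem:norm} applies.

Now work under $\pr_\sigma$. Write $A_1$ and $A_2$ for the input and output indices of $A$. Call $A$ \emph{far} if $A_1$ lies entirely to one side of $\sigma(A_2)$, and \emph{near} otherwise. For a far chain, $\chi_A$ is the product of the $X_i$ over the disjoint union $A_1\cup\sigma(A_2)$. This set determines $A$ up to two choices, since $A_1$ is its left or right half. So the far part of $T_{P,Q}$ has second moment at most $2\sum_Ac_J(A)^2$.

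For the near part, let $D=\lceil6L\max\mathcal T_J\rceil$, which bounds the span of every chain; $D/w$ is negligible. Cut $Q$ into intervals $Q_1,Q_2,\dots$ of length $D$, the last possibly shorter. Let $T_e$ be the sum over the near chains whose first output index is in $Q_e$. Let $P_e$ consist of the positions in $P$ within distance $D$ of the interval spanned by $\sigma(Q_e\cup Q_{e+1})$. Then $T_e$ depends only on the $X_i$ with $i\in P_e$. As $\sigma$ is strictly increasing, $P_e$ and $P_{e'}$ are disjoint when $|e-e'|\ge5$. Hence the near part has variance at most $9\sum_e\E_\sigma T_e^2$, and $\sum_e|P_e|\le5|P|$.

For a set $S$ of integers, let $\pi(S)$ be the product of its consecutive gaps, raised to the power $-1/2$. Each pair of consecutive points of $A$ was created by one use of the second rule. There the displacement $(s,t)$ is at least the gap between the two points, and $K_r(s,t)\le1/t\le\sqrt{3L/(st)}$. Thus
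\[
c_J(A)\le(3L)^{q/2}\pi(A_1)\pi(A_2).
\]
Every monomial in $X,Y$ has nonnegative expectation under $\pr_\sigma$, so increasing the coefficients of $T_e$ increases its second moment. Consequently $\E_\sigma T_e^2\le(3L)^q\,\E_\sigma[F(X)^2G(Y)^2]$. Here $F=\sum_S\pi(S)\prod_{i\in S}X_i$ and $G=\sum_S\pi(S)\prod_{j\in S}Y_j$, where the sums run over nonempty sets of size at most $q$ and span at most $D$, starting in $P_e$ and $Q_e$ respectively. We have $\E F^2\le|P_e|(2+\ln D)^q\le|P_e|L^q$, and likewise $\E G^2\le DL^q$.

Bonami's inequality \cite{Bon} states that $\E F^4\le9^q(\E F^2)^2$ for a polynomial of degree at most $q$ in uniform bits. Both $X$ and $Y$ are uniform, so Cauchy-Schwarz gives $\E_\sigma T_e^2\le L^{O(q)}|P_e|D$. The near part therefore has variance at most $L^{O(q)}Dw$, a negligible multiple of $w^2$.
\end{proof}

\subsection{From the Statistic to a Code}
\begin{proof}[Proof of Proposition~\ref{prop:test}]
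A \emph{candidate} is a value of $(j_0,m,\sigma_{j_0},\sigma_{j_0+m})$ obeying the bounds on $m$ and $v$ in Lemma~\ref{lem:flat}. It determines the weights and the columns. Its \emph{rectangles} are the sets $P\times Q$, where $Q$ is a column and $P$ is the part in $[\ell]$ of a half-open interval of length at most $12Lw$, with endpoints in $\sigma_{j_0}+w\mathbb Z$, that starts in $[\sigma_{j_0},\sigma_{j_0+m}]$. There are $L^{O(1)}$ rectangles. Let $\mathcal E_\ell$ be the event that some candidate has $\lceil L^2\rceil$ rectangles, with disjoint $P$'s and disjoint $Q$'s, on each of which $T_{P,Q}\ge w/4$.

Under $\pr_0$ the statistics of such rectangles are independent. By Lemma~\ref{lem:var} and Chebyshev's inequality,
\[
\pr_0(\mathcal E_\ell)\le e^{O(L)}\big(L^{O(1)}L^{-\omega(1)}\big)^{L^2}\le e^{-L^2}.
\]

Under $\pr_\sigma$, use the candidate from Lemma~\ref{lem:flat}. At least half of its columns satisfy Lemma~\ref{lem:mean} and have slope at most $10L$. Keep every third of these, and round the interval spanned by each $\sigma(Q)$ outward to $\sigma_{j_0}+w\mathbb Z$. This gives more than $L^2$ rectangles. Their $P$'s are disjoint, because at least $2w$ input positions separate any two of the sets $\sigma(Q)$. By Lemmas~\ref{lem:mean} and~\ref{lem:var}, each has $T_{P,Q}<w/4$ with probability $L^{-\omega(1)}$. A union bound completes the proof.
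\end{proof}

\begin{cor}\label{cor:lower}
For large $L$, both $\Cobl(d)$ and $1-\RSW(d)$ are at least $1/(3LB)$.
\end{cor}
\begin{proof}
Let $n'=\lceil n/L\rceil$, and cut $Y$ into $r=\lfloor n'/B\rfloor$ blocks of length $B$. Let $\mathcal A$ be the event that some prefix of $X$ can be cut into $r$ pieces so that at least $\eps r/5$ of the pairs (piece, block) have a piece length $\ell\in[B,(1+\eps)LB]$ and belong to $\mathcal E_\ell$. For large $n$,
\[
\pr_0(\mathcal A)\le\binom nr2^re^{-\eps rL^2/5}\le e^{-r}\le2^{-n/(LB)} .
\]
Under $\pr_\sigma$, cut $X$ at $\sigma_B,\sigma_{2B},\dots$. At least $\eps r/2$ pieces have length at most $(1+\eps)LB$, and these pass their tests independently, each with probability at least $1/2$. So $\pr_\sigma(\mathcal A)\to1$ uniformly in $\sigma$, and Lemma~\ref{lem:codes}(a) applies.
\end{proof}

\section{Upper Bounds}\label{sec:upper}
We now build a random path whose slope changes according to the extremal density (\ref{eq:f}). Choose a small $\eps>0$, then a large multiple $b$ of $6$, then a large integer $H$, and let $L\to\infty$. The letter $C$ denotes absolute constants, while $O(\cdot)$ and $o(\cdot)$ may depend on $\eps,b,H$. In this section
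\[
\lambda=\lceil\tfrac49(1+7\eps)\ln L\rceil,\qquad\Lambda=\lambda H\ln b,\qquad N=\Big\lfloor\frac{L}{(1+6\eps)\Lambda}\Big\rfloor .
\]

\begin{prop}\label{prop:hide}
For large $L$ there are integers $B\ge e^{\Lambda N/\lambda}$ and $\ell\le LB$, and a random path $\sigma:[B]\to[\ell]$, such that $\E\,2^{\langle\sigma,\sigma'\rangle}\le1+B/\eps$ for an independent copy $\sigma'$.
\end{prop}

\subsection{A Martingale of Slopes}
Let $\delta(s)$ be the largest power of two dividing $s$. We define a process $M_s$ with $M_0=0$. Time is divided into \emph{runs}. In a run that begins just after time $s_0$, the \emph{age} at time $s$ is $k=s-s_0$, and
\[
M_s=M_{s_0}+\kappa_s\xi_s+y_s .
\]
To \emph{redraw} $\xi$ is to replace it by a fresh sample from the density $f$ in (\ref{eq:f}). The rules are as follows.
\begin{enumerate}
\item At age $1$, set $\kappa=1$ and redraw $\xi$.
\item At age $k\ge2$, leave $\kappa$ and $\xi$ unchanged if $\delta(s)<k/b$. Otherwise let $\beta$ be the least multiple of $3/b$ that is at least $\kappa_{s-1}/k$, and set $\kappa_s=\kappa_{s-1}/\beta$. Keep $\xi$ with probability $\beta$, and otherwise redraw it.
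\item The walk $y$ starts each run from $0$. At every age $k\ge1$ it takes an independent step, uniform on $[-r,r]$ with $r=\min(b\delta(s),k/b^2)$.
\item The ages in $[2^j,2^{j+1})$ form \emph{phase} $j$. The run ends as soon as the sum of the steps of $y$ in the current phase exceeds $\eps2^j$ in absolute value.
\end{enumerate}
The term $\kappa\xi$ supplies the extremal density. The walk separates two copies whose values happen to agree, and rule 4 keeps the walk small.

Let $Z_s$ be the state of this time-inhomogeneous Markov chain. By its \emph{schedule} we mean the steps of $y$ and the decisions to keep or redraw, but not the values drawn for $\xi$. The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:mart}
(a) At age $k$ we have $(1-11/b)k\le\kappa\le k$. Moreover $M_s\ge-(1+4\eps)s$ and $|M_s-M_{s-1}|\le5b\delta(s)$.

(b) From any state, $b$ copies of the next step can be coupled so that their increments of $M$ sum to zero.

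(c) Given the past when a phase is entered, the run ends in that phase with probability at most $\zeta=8/(b\eps^2)$.

(d) Suppose rule 4 is ignored. From age $k$, the probability of no redraw in the next $\tau$ steps is at most $2k/(k+\tau)$.
\end{lem}

\begin{lem}\label{lem:runs}
Start from any state, of age $k$, and let $\tau\ge1$. The largest age $k^*$ during the next $\tau$ steps satisfies $\E(k^*)^{-2}\le C/\tau^2$. If $\tau>8k/\eps$, the probability that some run ends between $\eps\tau$ and $\sqrt b\,\tau$ steps later is at most $C\zeta\ln(b/\eps)$.
\end{lem}

\subsection{The Path}
The output positions are the $B$ leaves of a $b$-ary tree. Its levels are grouped, from the top, into \emph{stages} $s=1,\dots,N$. Stage $s$ has $H$ levels of \emph{index} $0$, followed by levels of index $1,2,\dots,I_s$, where $I_s$ is least with $4^{I_s}\ge5b^2H\delta(s)\ln b$. In particular $B\ge b^{HN}=e^{\Lambda N/\lambda}$. A level of index $i$ has \emph{slack} $\theta=\lambda3^i$.

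Every node carries a state of the chain, and the root carries $Z_0$. Children inherit the state of their parent, except at the last level of stage $s$. There they take step $s$ of the chain, coupled as in Lemma~\ref{lem:mart}(b).

A node with $w$ leaves and value $M$ is given an interval of length
\[
w\big(\Lambda M+(1+4\eps)\Lambda N+\Theta\big),
\]
where $\Theta$ is the sum of the slacks of the levels below it. This length is nonnegative by Lemma~\ref{lem:mart}(a). The root's interval starts at $0$. Write $w=bw'$. The interval of a node divides exactly into $b$ consecutive \emph{slots}, one per child, each longer than the child's interval by $\theta w'$. The child's interval starts at the integer part of the left end of its slot, plus an independent uniform \emph{displacement} in $\{1,\dots,\theta w'\}$. It therefore lies in the slot and starts strictly after the slot's left end. Let $\sigma_j$ be the start of the $j$th leaf. Then $\sigma$ is a path.

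We have $3^{I_s}\le(20b^2H\delta(s)\ln b)^{0.8}$ and $\sum_{s\le N}\delta(s)^{0.8}\le CN$. So the total slack is at most $\eps\Lambda N$, once $b$ and then $H$ are large. Hence $\sigma$ takes values in $[\ell]$ for an integer $\ell\le LB$.

\subsection{The Overlap in One Stage}
Consider corresponding nodes, with $w$ leaves, in two independent copies of the construction. Condition on their states $z,z'$ and on the difference $\Delta\in\mathbb Z$ of their starts. Let $1+\Phi(\Delta)$ be the expectation of $2$ raised to the overlap on these leaves, and define
\[
u=\frac1w\sum_{\Delta\in\mathbb Z}\Phi(\Delta).
\]
Then $u\ge1$, with equality at a leaf. Let $u_s(z,z')$ be the value of $u$ at the bottom of stage $s$, so that $u_N=1$ and $u_0$ belongs to the root. Proposition~\ref{prop:hide} will follow from $u_0\le1/\eps$, since $\Phi(0)\le Bu_0$ at the root.

\begin{lem}\label{lem:stage}
Suppose that $u_t\le1/\eps$, for all states and all $t\ge s$. Then
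\[
u_{s-1}(z,z')\le\bar u+\bar u^2\,\Psi_s(M-M').
\]
Here $M,M'$ are the values in $z,z'$, and $\bar u$ is the expectation of $u_s$ after one independent step from each of $z,z'$. The function $\Psi_s\ge0$ satisfies $\sup\Psi_s=O(1/\lambda)$ and $\int\Psi_s\le(1+\eps^4\sqrt{\delta(s)})/\lambda$.
\end{lem}
\begin{proof}
We go up the tree one level at a time, and show along the way that $u\le2/\eps$ at every level. Fix a pair of nodes with $w=bw'$ leaves whose children form a level of index $i$. Put $x=\Lambda(M-M')$ and $R=8\lambda4^i$.

\emph{Straightness.} The positions of the two $j$th leaves, $0\le j<w$, always differ by
\begin{equation}\label{eq:straight}
\Delta+jx+\text{an error of absolute value at most }Rw'.
\end{equation}
Indeed, a step of the chain at this level changes $\Lambda M$ by at most $\lambda4^i/b$. So the steps, the rounding and the displacements at this level contribute at most $4\lambda4^iw'$. Going down a level divides $w'$ by $b$ and increases the index by at most one, so the lower levels at most double the error.

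\emph{Expansion.} Given the children's states, their overlaps are independent. Thus $1+\Phi=\E\prod_{a=1}^b(1+\varphi_a)$, where
\[
\varphi_a(\Delta)=(\Phi_a*\rho)(\Delta+o_a).
\]
Here $\Phi_a$ belongs to the $a$th children, $\rho$ is the law of the difference of two displacements, and $o_a$ is the difference of the rounded slot offsets. Since $\max\rho=1/(\theta w')$, we have $\varphi_a\le2/(\eps\lambda)=o(1)$. It follows that
\begin{equation}\label{eq:expand}
\Phi\le2\,\E\sum_a\varphi_a,\qquad\Phi\le\E\sum_a\varphi_a+(1+o(1))\,\E\sum_{a<a'}\varphi_a\varphi_{a'} .
\end{equation}
The linear term on the right contributes to $u$ the expected value of $u$ at a child. It remains to bound the pair terms $p_{a,a'}=w^{-1}\sum_\Delta\varphi_a\varphi_{a'}$.

\emph{A bound for any pair.} Suppose $\varphi_a(\Delta)\varphi_{a'}(\Delta)>0$. By (\ref{eq:straight}), $|\Delta+jx|\le Rw'$ for some leaf $j$ in each of the two children, hence for all $j$ in between. This leaves at most $3Rw'$ values of $\Delta$. It also forces $|x|\le2Rw'$, so $\gamma=\min(1,2R/|x|)$ is at least $1/w'$.

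For a given $\Delta$, the leaves of child $a$ that can coincide lie in a range of at most $2\gamma w'$ consecutive leaves. Let $l\ge0$ be least with $b^{-l}\le\gamma$, so that $2^l\le2\gamma^{-1/4}$. The descendants $l$ levels below the child that meet this range have at most $4\gamma w'$ leaves in total. Apply the first inequality of (\ref{eq:expand}) $l$ times, and then average over the child's own displacement. This gives
\[
\varphi_a(\Delta)\le2^l\cdot\frac2\eps\cdot\frac{4\gamma w'}{\theta w'}\le\frac{16\gamma^{3/4}}{\eps\theta}.
\]
The same holds for $a'$. Since $R/\theta^2\le8\cdot2^{-i}/\lambda$, we conclude that
\begin{equation}\label{eq:crude}
p_{a,a'}\le\frac{C\,2^{-i}}{\eps^2b\lambda}\min\left(1,\frac{2R}{|x|}\right)^{3/2}.
\end{equation}
The integral of the right side over $x\in\mathbb R$ is at most $C2^i/(\eps^2b)$.

\emph{A sharp bound for $i=0$ and $t=a'-a\ge2$.} Now all the children have the same function $\Phi_a$. Let its total mass be $u_*w'$. By (\ref{eq:straight}) at the next level, it is supported on an interval of length $w'(|x|+C\lambda/b)$. Also $|o_{a'}-o_a|\ge tw'|x|-2$. Therefore
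\[
p_{a,a'}\le\frac{u_*^2w'}{b}\max\big\{(\rho*\rho)(y):|y|\ge w'\big((t-1)|x|-C\lambda/b\big)\big\}.
\]
The law $\rho*\rho$ is symmetric and unimodal, with maximum at most $1/(\lambda w')$. So the coefficient of $u_*^2$ is $O(1/\lambda)$, and its integral over $x$ is at most $(1+C/b)/(b(t-1))$. Summing over all such pairs gives an integral of at most $\ln b+C$.

\emph{Summing the levels.} Use (\ref{eq:crude}) for adjacent children at the levels of index $0$, and for all pairs at the other levels. The pair terms of the whole stage add up to $O(1/\lambda)$. Hence $u\le\bar u+O(1/\lambda)\le2/\eps$ throughout the stage, and $u_*\le(1+o(1))\bar u$. Recalling that $\bar u\ge1$ and $x=\Lambda(M-M')$, we obtain the stated inequality with
\[
\int\Psi_s\le\frac{1+o(1)}{\lambda H\ln b}\Big(H(\ln b+C\eps^{-2})+Cb\,\eps^{-2}\,2^{I_s}\Big).
\]
Since $2^{I_s}\le Cb\sqrt{H\delta(s)\ln b}$, this is as claimed once $b$ and then $H$ are large.
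\end{proof}

\subsection{Solving the Recursion}
Define the nonincreasing function
\[
U(k)=\frac{1}{\eps+(1-2\eps)\min(1,\ln k/\ln L)},\qquad k\ge1 .
\]
Its values lie in $[1/(1-\eps),1/\eps]$, and for $k\le L$,
\begin{equation}\label{eq:U}
\int_k^L\frac{U(x)^2}{x}\,dx=\frac{\ln L}{1-2\eps}\Big(U(k)-\frac1{1-\eps}\Big).
\end{equation}
Let the chain continue past time $N$. Define $G_s(z)$ as the expectation, given $Z_s=z$, of $U$ evaluated at the age at the first redraw after time $s$.

\begin{lem}\label{lem:solve}
For all $s\le N$ and all states, $u_s(z,z')\le\sqrt{G_s(z)G_s(z')}\le1/\eps$.
\end{lem}
\begin{proof}
We use downward induction on $s$; the case $s=N$ is trivial. Run independent chains from $z$ and $z'$ at time $s$. Put $\bar G_t=\E[G_{t+1}(Z_{t+1})\mid Z_t]$, which is determined by the schedule, and use primes for the second chain. Iterating Lemma~\ref{lem:stage} gives
\begin{equation}\label{eq:unroll}
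u_s(z,z')\le1+\E\sum_{t=s}^{N-1}\bar G_t\bar G'_t\,\Psi_{t+1}(M_t-M'_t).
\end{equation}
Let $T$ and $T'$ be the first redraw times after $s$. We split the sum into three parts.

\emph{Exceptional times.} Call $t=t_0+\tau$ exceptional for $t_0$ if $\tau\ge0$ and $\delta(t+1)>\tau^2$. Two exceptional values $\tau<\tau'$ satisfy $\tau'-\tau>\tau^2$, so there are $O(\ln\ln L)$ of them below $N$. The times that are exceptional for $s$, $T$ or $T'$ therefore contribute $O(\ln\ln L/\lambda)=o(1)$, and we discard them.

Over the non-exceptional $\tau$ in a dyadic range $[D,2D)$, the sum of $\sqrt{\delta(t+1)}$ is at most $CD$. Indeed, at most one term has $\delta\ge D$, and that term is at most $2D$. So for any nonnegative nonincreasing $F$,
\begin{equation}\label{eq:dyadic}
\sum_{\tau\le N\text{ non-exceptional}}\sqrt{\delta(t+1)}\,F(\tau)\le C\sum_{\tau=1}^NF(\tau).
\end{equation}

\emph{Times before a redraw.} Let $z$ have age $k$, and let $t=s+\tau$. On $\{t<T\}$ the chain agrees with the one that ignores rule 4, whose walk is independent of its redraw decisions. Some time in $(s+\tau/2,t]$ has $\delta\ge\tau/4$. The step of the walk at that time has density at most $2/(b\tau)+b^2/(k+\tau)$. By Lemma~\ref{lem:mart}(d), the law of $M_t$ restricted to $\{t<T\}$ has density at most
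\[
\frac2{b\tau}+\frac{2b^2k}{(k+\tau)^2}.
\]
By (\ref{eq:dyadic}), these times contribute at most $C\eps^{-2}(\ln L/b+b^2)/\lambda$ to (\ref{eq:unroll}). The same holds for $t<T'$. Together with the exceptional times, the total is at most $\eps/2$ for large $b$ and $L$.

\emph{Times after both redraws.} For $t\ge T$ let $\kappa^*_t$ be the largest value of $\kappa$ during $[T,t]$. Given the schedule, $M_t$ is a constant plus a linear combination of independent samples from $f$, and one of the coefficients is $\kappa_t^*$. Since $\int f^2=4/9$, Cauchy-Schwarz shows that $M_t-M'_t$ has conditional density at most $\frac49(\kappa^*_t\kappa'^*_t)^{-1/2}$. By Cauchy-Schwarz again, the remaining terms of (\ref{eq:unroll}) add up to at most $\sqrt{\Sigma\Sigma'}$, where
\[
\Sigma=\frac4{9\lambda}\,\E\sum_t\big(1+\eps^4\sqrt{\delta(t+1)}\big)\frac{\bar G_t^2}{\kappa^*_t}
\]
and the sum is over the times $T\le t<N$ that are not exceptional for $T$. We claim that
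\begin{equation}\label{eq:Sigma}
\Sigma\le G_s(z)-1-\eps/2 .
\end{equation}
This and the same bound for $\Sigma'$ give $u_s\le1+\eps/2+\sqrt{\Sigma\Sigma'}\le\sqrt{G_s(z)G_s(z')}$, as required.

To prove (\ref{eq:Sigma}), condition on the past at time $T$. Let $k$ now be the age at that time, and write $t=T+\tau$. We have $\kappa_t^*\ge k/2$, so the terms with $\tau\le8k/\eps$ contribute $O(1/\lambda)$ by (\ref{eq:dyadic}).

For larger $\tau$, consider the event that no run ends between times $T+\eps\tau$ and $T+\sqrt b\,\tau$, and that there is a redraw in $(t+1,T+\sqrt b\,\tau]$. By Lemmas~\ref{lem:runs} and~\ref{lem:mart}(d), it fails with probability at most $C\zeta\ln(b/\eps)+C/\sqrt b$, which tends to $0$ as $b\to\infty$. On this event $\kappa^*_t\ge(1-2\eps)\tau$, and the age at the first redraw after $t+1$ is at least $\tau/2$. By Jensen's inequality, $\bar G_t^2$ is at most the conditional expectation of $U^2$ at that age. Off the event we use $U\le1/\eps$, Cauchy-Schwarz, and the bound $\E(\kappa^*_t)^{-2}\le C/\tau^2$ from Lemma~\ref{lem:runs}. For large $b$ we get
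\[
\E\frac{\bar G_t^2}{\kappa_t^*}\le(1+3\eps)\frac{U(\tau/2)^2}{\tau}.
\]
Sum this over $\tau$. By (\ref{eq:dyadic}), the part weighted by $\eps^4\sqrt\delta$ contributes at most $C\eps^2$ to $\Sigma$. By (\ref{eq:U}) and $(1+3\eps)/(1-2\eps)\le1+7\eps$, the rest contributes at most $U(k)-1/(1-\eps)+o(1)$. Finally $\E\,U(k)=G_s(z)$. This proves (\ref{eq:Sigma}) for small $\eps$.
\end{proof}

This completes the proof of Proposition~\ref{prop:hide}.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:info}}
Cut the input into blocks of length $\ell$, with a uniformly random offset, and apply an independent copy of the path of Proposition~\ref{prop:hide} to each block. The resulting deletion process $D$ is stationary and ergodic, with density $1-B/\ell\le d$. Revealing the offset can only increase the mutual information. So Lemma~\ref{lem:overlap} and $\ell\ge B$ give
\[
I_*(d)\le I(D)\le\frac{\log_2(1+B/\eps)}{B}\le\exp\left(-\Big(\frac94-C\eps\Big)\frac{L}{\ln L}\right).
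\]
In the other direction, Corollary~\ref{cor:lower} bounds $\Cobl(d)$ and $1-\RSW(d)$ below by $\exp(-(\frac94+C\eps)L/\ln L)$. By the ergodic theorem and Lemma~\ref{lem:codes}(b), we have $\Cobl(d')\le I_*(d)$ and $1-\RSW(d')\le I_*(d)$ whenever $d'>d$. Take $1/(1-d')=L+1$, and let $\eps\to0$. This gives (\ref{eq:main}) for all three quantities. Each is nonincreasing in $d$ and positive near $d=1$, hence positive for all $d<1$. \qed

\section{Conjectures and Open Problems}\label{sec:open}
Over an alphabet of $q$ letters, the base $2$ in Lemma~\ref{lem:overlap} becomes $q$. This suggests the following, which includes the DNA alphabet.

\begin{conj}
For uniformly-random codes over $q$ letters, (\ref{eq:main}) holds with $9/4$ replaced by $9/(4(q-1))$.
\end{conj}

Our deletion process is designed for $d$ close to $1$. Away from this limit we do not know which process is worst.

\begin{question}
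For a fixed $d$, what does a deletion process attaining or approaching $I_*(d)$ look like? Can $I_*(d)$ be approximated efficiently?
\end{question}

\begin{thebibliography}{99}
\bibitem{ACHZ} E. Arias-Castro, E. Cand\`es, H. Helgason and O. Zeitouni. Searching for a trail of evidence in a maze. \emph{Ann. Statist.}, 2008.
\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres. Unpredictable paths and percolation. \emph{Ann. Probab.}, 1998.
\bibitem{BL} Q. Berger and H. Lacoin. The high-temperature behavior for the directed polymer in dimension $1+2$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2017.
\bibitem{Bon} A. Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier}, 1970.
\bibitem{CZ} S. Chatterjee and O. Zeitouni. Thresholds for detecting an anomalous path from noisy environments. \emph{Ann. Appl. Probab.}, 2018.
\bibitem{CN} I. Csisz\'ar and P. Narayan. The capacity of the arbitrarily varying channel revisited: positivity, constraints. \emph{IEEE Trans. Inf. Theory}, 1988.
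\bibitem{Cubic} Cubic information rates for i.i.d.\ inputs at high deletion probabilities. arXiv:2612.17815, 2026.
\bibitem{DG} S. Diggavi and M. Grossglauser. On transmission over deletion channels. \emph{Allerton}, 2001.
\bibitem{DSV} M. Drmota, W. Szpankowski and K. Viswanathan. Mutual information for a deletion channel. \emph{ISIT}, 2012.
\bibitem{GL} V. Guruswami and R. Li. Coding against deletions in oblivious and online models. \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{HM} O. H\"aggstr\"om and E. Mossel. Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions. \emph{Ann. Probab.}, 1998.
\bibitem{Hof} C. Hoffman. Unpredictable nearest neighbor processes. \emph{Ann. Probab.}, 1998.
\bibitem{IPW} B. Isik, F. Pernice and T. Weissman. Upper bounds on the rate of uniformly-random codes for the deletion channel. arXiv:2210.07437, 2022.
\bibitem{JP} R. Jeong and F. Pernice. The Random Subsequence Model and uniform codes for the deletion channel. arXiv:2604.07234, 2026.
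\bibitem{Lac} H. Lacoin. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.}, 2010.
\bibitem{MRT} N. Ma, K. Ramchandran and D. Tse. Efficient file synchronization: a distributed source coding approach. \emph{ISIT}, 2011.
\end{thebibliography}

\appendix
\section{Omitted Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:codes}]
(a) Remove from $\mathcal A$ every row $x$ and every column $y$ in which $\mathcal A$ has density above $2^{-2Rn}$. These are at most a $2^{-Rn}$ fraction of the rows and of the columns. Both $X$ and $Y$ are uniform under $\pr_\sigma$, so still $\min_\sigma\pr_\sigma(\mathcal A)\to1$. The receiver keeps the first $n'$ output bits $y$, and we say that $x$ \emph{accepts} $y$ if $(x,y)\in\mathcal A$.

The decoder returns the unique codeword that accepts $y$. Fix $\sigma$ and order the codewords. A message is decoded incorrectly only if its output is rejected by its own codeword, accepted by an earlier one, or accepted by a later one. The first events are independent, each of probability $o(1)$. The second has probability at most $2^{1-Rn}$ given the earlier codewords, because the output is uniform. The third has the same bound given the later codewords. Apply Azuma's inequality to each type, revealing the codewords in reverse order for the third. The fraction of errors is $o(1)$ except with probability $3\exp(-2^{Rn}/(2n^2))$. This survives a union bound over the at most $2^n$ paths.

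For compression, send a random hash of $X$ with $\lceil(1-R)n\rceil$ bits. At most $2^{(1-2R)n}$ strings accept $y$, and with probability $1-o(1)$ the only one with the right hash is $X$.

(b) Let $W$ be a uniform message, $\mathcal C$ the random code, and $Y$ the output. The transmitted word $X$ is uniform, and $I(W;Y\mid\mathcal C)\le I(W,\mathcal C;Y)=I(X;Y)$. If $R$ is achievable, Fano's inequality gives $I(W;Y\mid\mathcal C)\ge Rn-o(n)$. Likewise, a compression scheme must send at least $H(X\mid Y)-o(n)=n-I(X;Y)-o(n)$ bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
(a) Clearly $\kappa\le k$. When $\delta(s)\ge k/b$ and $k\ge2$, rule 2 gives $k/\kappa_s\le1+3k/(b\kappa_{s-1})\le1+9/b$, since $\kappa_{s-1}\ge k/3$ by induction. At age $k$, the most recent time with $\delta\ge\text{age}/b$ had age at least $(1-2/b)k$. So $\kappa\ge(1-11/b)k$.

Phase $j$ changes $y$ by at most $2\eps2^j$, including the last step. Thus $|y|\le4\eps k$, while $\kappa\xi\in[-k,2k]$. This gives the lower bound on $M_s$. The term $\kappa\xi$ changes only when $k\le b\delta(s)$, which gives the bound on the increments.

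(b) Draw one step of the walk. Give it to a random half of the copies, and give its negative to the rest. Independently, choose a uniformly random set of $\beta b$ copies to keep $\xi$, with $\beta=0$ at age $1$. Their terms $\kappa_s\xi$ add up to $b\kappa_{s-1}\xi$. Group the other copies into triples. In each triple use the values $3V_1-1$, $3V_2-1$, $3V_3-1$, where $V$ is uniform on the simplex $V_1+V_2+V_3=1$. These values have density $f$ and sum to zero.

(c) At most $2^jb/x+1$ times in phase $j$ have $b\delta(s)\ge x$. So the steps of the phase have total variance at most
\[
\int_0^{2^{j+1}/b^2}2x\,(2^jb/x+1)\,dx\le8\cdot4^j/b .
\]
Now apply Kolmogorov's maximal inequality.

(d) The probabilities $\beta=\kappa_{s-1}/\kappa_s$ telescope, and (a) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
We claim that, from any age below $2^J$, age $2^J$ is reached within $3\cdot2^J$ steps with probability at least $1-C\zeta$. Each entry into a phase $j<J$ leads on to age $2^J$ with probability at least $(1-\zeta)^{J-j}$. So the expected number of entries into phase $j$ before that age is reached is at most $(1-\zeta)^{j-J}$. The runs that end in a newly entered phase therefore have expected total length at most
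\[
\sum_{j<J}\zeta(1-\zeta)^{j-J}2^{j+1}\le C\zeta2^J .
\]
The initial run and the successful run each take at most $2^J$ further steps. The claim follows from Markov's inequality.

Repeating the claim gives $\pr(k^*<2^J)\le C\exp(-\tau/(C2^J))$, and hence the first assertion. For the second, take $\eps\tau/8<2^J\le\eps\tau/4$. With probability at least $1-C\zeta$, some run enters phase $J$ in fewer than $\eps\tau$ steps. To last until step $\sqrt b\,\tau$, it need only survive $C\ln(b/\eps)$ phases.
\end{proof}

\end{document}
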